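\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\Gsc}{G_{\rm sc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Closures of the Steinberg zero-fiber]
{On closures of the Steinberg zero-fiber:\\ a proof on the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the Steinberg zero-fiber of a connected semisimple group
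$G$ in positive characteristic. Lynderup and Thomsen showed that $N$
has normal, Cohen-Macaulay closure in every equivariant embedding of
$G$, and that the closure is a local complete intersection if the
embedding is smooth. We give a short proof of their theorem. It rests
on one explicit volume form on the big cell, and it applies directly
to singular and non-complete embeddings.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and
let $G$ be a connected semisimple group over $k$. The common zeros of
the fundamental characters on the simply connected cover of $G$
project to a subvariety $N$ of $G$, the Steinberg zero-fiber.
Closures of Steinberg fibers in equivariant embeddings of $G$ have
been studied in \cite{He}, \cite{HT}, \cite{T} and \cite{LyT}.

The main theorem of Lynderup and Thomsen
\cite[Cor.~7.2, Thm.~9.3]{LyT} says that the closure $\bar N$ of $N$
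in an equivariant embedding $X$ is normal and Cohen-Macaulay, and is a
local complete intersection if $X$ is smooth. We reprove it here for
all $G$, $X$ and $p$ (see Theorem \ref{main}). The results of
\cite{LyT} on cohomology and good filtrations are not treated.

To our knowledge the proof in \cite{LyT} has so far been the only one
covering every $G$. Like that of \cite{T} for simply connected groups,
it uses the wonderful compactification to construct a Frobenius
splitting of a smooth complete toroidal embedding. It then reaches a
singular $X$ through projective completions, equivariant resolutions,
an ample divisor supported on the boundary, the vanishing theorem of
Mehta and van der Kallen, and a criterion of Kempf. The proof below
needs none of these. We write down a volume form $\theta$ on the big
cell. It has poles along the boundary of any $X$
(Section \ref{embeddings}), and a comparison of weights shows that the
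Cartier operator multiplies it by a nonzero constant
(Section \ref{splitting}). The resulting Frobenius splitting lowers
the order of poles along the boundary. A lemma of commutative algebra
then carries normality and the Cohen-Macaulay property from $N$ to
$\bar N$. Apart from textbook material we use only Steinberg's theorem
on the fibers inside the simply connected group, and the basic
properties of the Steinberg module. The earlier proofs rely on this
theorem and this module too.

The splitting is that of \cite[Cor.~6.5]{LyT}, written in coordinates,
and the idea of building it from the fundamental characters is due to
Thomsen \cite{T}. The use of the Steinberg module to detect splittings
comes from \cite{LaT} and \cite{KLT}. Brion and Thomsen \cite{BT}
extend $F$-regularity across the boundary by splitting along an ample
Cartier divisor on a resolution. Our Lemma \ref{extension} adapts the
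standard normality argument for strongly $F$-regular rings \cite{HH}
and the Cohen-Macaulay criterion of \cite[Exercise~5.4]{BS} and
\cite[Prop.~5.5]{HR}. It asks only that the open part be affine, with
no Cartier divisor supported on the complement. This is what lets us
work on $X$ itself.

\section{Notation}

Varieties are separated and irreducible. We write $l$ for the rank of
$G$, $d$ for its dimension and $K$ for its function field. The simply
connected cover $\pi:\Gsc\to G$ is finite and faithfully flat, though
possibly inseparable. Fix opposite Borel subgroups $B=TU$ and
$B^-=TU^-$ of $G$. The central isogeny $\pi$ identifies $U$, $U^-$ and
$G/B$ with their counterparts for $\Gsc$.

Let $R^+$ be the set of roots of $B$, with simple roots
$\alpha_1,\dots,\alpha_l$, simple reflections $s_i$ and fundamental
weights $\omega_i$. Put $\rho=\sum_i\omega_i$, so that
$2\rho=\sum_{\beta\in R^+}\beta$. We write $\mu\le\nu$ if $\nu-\mu$ is
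a sum of simple roots, and $t^\nu$ for the value of a character $\nu$
at $t$. The dual Weyl module of $\Gsc$ with highest weight $\omega_i$
is ${\rm H}(\omega_i)$. In any $\Gsc$-module, $\pr_\nu$ is the
projection onto the weight space of weight $\nu$.

Parametrize the root subgroups by maps $u_{\pm\beta}$, $\beta\in R^+$,
coming from homomorphisms ${\rm SL}_2\to\Gsc$. For a fixed ordering of
$R^+$ put
$$u^-(x)=\prod_{\beta\in R^+}u_{-\beta}(x_\beta),\qquad
u(y)=\prod_{\beta\in R^+}u_{\beta}(y_\beta).$$
The map $(x,t,y)\mapsto u^-(x)\,t\,u(y)$ is an isomorphism from
$k^{R^+}\times T\times k^{R^+}$ onto the big cell $\Omega\subseteq G$.
If $t_1,\dots,t_l$ is a basis of the character group of $T$, then $K$
is the field of rational functions in the $x_\beta$, $t_i$ and
$y_\beta$. The components of $G-\Omega$ are the prime divisors
$D_i=\overline{B^-s_iB}$.

\section{Steinberg fibers}

Let $\chi_i\in k[\Gsc]$ be the character of ${\rm H}(\omega_i)$. We
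quote the following from \cite[Thm.~6.11, Thm.~8.1]{St}.

\begin{thm}[Steinberg]
\label{steinberg}
Every scheme theoretic fiber of
$(\chi_1,\dots,\chi_l):\Gsc\to k^l$ is a normal variety of codimension
$l$.
\end{thm}

More precisely, Steinberg shows that each fiber is irreducible of
codimension $l$, and that the map is smooth outside a subset of
codimension at least $2$ in the fiber. Serre's criterion then gives
normality. He uses the characters of the simple modules, which differ
from the $\chi_i$ by a triangular change of coordinates on $k^l$.

Let $N_{\rm sc}$ be the fiber over the origin. The \emph{Steinberg
zero-fiber} of $G$ is the closed subvariety $N=\pi(N_{\rm sc})$.

The $\chi_i$ need not be functions on $G$, so we divide them by matrix
coefficients. Let $\Delta_i(g)$ be the trace of $g\pr_{\omega_i}$ on
${\rm H}(\omega_i)$. On the big cell of $\Gsc$ we have
$\Delta_i=t^{\omega_i}$, and hence
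\begin{equation}
\label{hi}
h_i:=\frac{\chi_i}{\Delta_i}
=\sum_{\nu\le\omega_i}\tr\big(u(y)u^-(x)\pr_\nu\big)\,t^{\nu-\omega_i}
\ \in\ k[x,y,t^{-\alpha_1},\dots,t^{-\alpha_l}].
\end{equation}
In particular $h_i\in K$. Define divisors on $G$ by
\begin{equation}
\label{Zi}
Z_i=\Div(h_i)+D_i,\qquad i=1,\dots,l.
\end{equation}

\begin{lemma}
\label{N}
The divisors $Z_i$ on $G$ are effective, and their scheme theoretic
intersection is $N$. The variety $N$ is normal and Cohen-Macaulay, of
codimension $l$ in $G$.
\end{lemma}

\begin{proof}
Regarded as a section of a line bundle on $G/B$, the function
$\Delta_i$ has the reduced Schubert divisor $D_i/B$ as its divisor of
zeros (Chevalley). As $G\to G/B$ is smooth, this gives
$\pi^*D_i=\Div(\Delta_i)$, and so $\pi^*Z_i=\Div(\chi_i)$. Thus the
$Z_i$ are effective, and the inverse image of the scheme
$Z_1\cap\dots\cap Z_l$ is the scheme $N_{\rm sc}$. Reducedness and
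normality descend along faithfully flat maps
\cite[Cor.~to Thm.~23.9]{M}. By Theorem \ref{steinberg} the
intersection is therefore equal to $N$ and normal. It has codimension
$l$ and is locally cut out by $l$ equations in a smooth variety, so it
is Cohen-Macaulay.
\end{proof}

For descent of other Steinberg fibers along $\pi$ see \cite{C}.

\section{Equivariant embeddings}
\label{embeddings}

From now on $X$ is an \emph{equivariant embedding} of $G$: a normal
variety in which $G$ is open, and to which the action of $G\times G$
by two-sided translation extends. Let $\partial$ be the sum of the
prime divisors contained in $X-G$. We keep the name $D_i$ for the
closure of $D_i$ in $X$, and we define the Weil divisor $Z_i$ on $X$
by \eqref{Zi}.

\subsection{The divisors $Z_i$}

The next proof verifies by hand a known property of invariant
valuations of $K$ (cf.\ \cite{Ti}).

\begin{lemma}
\label{effective}
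The divisors $Z_i$ are effective on $X$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of a component of $\partial$. It is invariant
under the connected group $G\times G$. By Lemma \ref{N} and \eqref{hi}
it suffices to show that $v\ge0$ on the $x_\beta$, on the $y_\beta$,
and on $t^{-\alpha}$ for each simple root $\alpha$.

The restriction of $v$ to $k(x)=k(G/B)$ has a center on the complete
variety $G/B$. This center is $G$-stable, so it is all of $G/B$. Hence
$v$ is trivial on $k(x)$. In the same way $v$ is trivial on
$k(y)=k(B^-\backslash G)$.

Let $\alpha$ be simple and $g=u^-(x)\,t\,u(y)$. We have
$u(y)\in u_\alpha(y_\alpha)U'$, where $U'$ is the unipotent radical of
the minimal parabolic subgroup attached to $\alpha$. Since
$u_{-\alpha}(1)$ normalizes $U'$, a multiplication in ${\rm SL}_2$
gives
$$g\,u_{-\alpha}(1)B
=u^-(x)\,t\,u_\alpha(y_\alpha)u_{-\alpha}(1)B
=u^-(x)\,u_{-\alpha}\Big(\frac{t^{-\alpha}}{1+y_\alpha}\Big)B.$$
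The coordinate $x_\alpha$ is a homomorphism $U^-\to k$. So its
translate $x'_\alpha(g)=x_\alpha(g\,u_{-\alpha}(1))$ satisfies
$$t^{-\alpha}=(1+y_\alpha)(x'_\alpha-x_\alpha).$$
As $v(x'_\alpha)=v(x_\alpha)=v(1+y_\alpha)=0$, we get
$v(t^{-\alpha})\ge0$.
\end{proof}

\subsection{A volume form}

Put $h=h_1\cdots h_l$ and consider the rational $d$-forms
$$\theta_0=\bigwedge_{\beta}dx_\beta\wedge
\bigwedge_{i}\frac{dt_i}{t_i}\wedge\bigwedge_{\beta}dy_\beta,
\qquad \theta=\frac{\theta_0}{h}.$$
Their divisors on $X$ are defined because $X$ is smooth in codimension
one. We bound them by the usual method of wedging vector fields
(cf.\ \cite{Br}).

\begin{prop}
\label{poles}
On $X$ we have $-\Div(\theta)\ge\partial+Z_1+\dots+Z_l$.
\end{prop}

\begin{proof}
The orbit map $B^-\times U\to\Omega$, $(b,u)\mapsto bu^{-1}$, is an
isomorphism. A basis of the Lie algebra of $B^-\times U$ therefore
gives vector fields $\xi_1,\dots,\xi_d$ on $X$ whose exterior product
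$\xi$ has no zero on $\Omega$. The automorphisms
$(x,t,y)\mapsto(x,tt',y)$ of $\Omega$, for $t'\in T$, commute with
$B^-\times U$ and preserve $\theta_0$. So the unit $\theta_0(\xi)$ of
$k[\Omega]$ does not depend on $t$. It is then a unit of $k[x,y]$,
that is, a nonzero constant.

A prime divisor $D\subseteq X-\Omega$ is stable under the connected
group $B^-\times U$. At a general point of $D$ the $d$ vectors $\xi_j$
thus lie in the tangent space of $D$, which has dimension $d-1$. Hence
$\xi$ vanishes along $D$, and $\theta_0$ has a pole there. This shows
$-\Div(\theta_0)\ge\partial+\sum_iD_i$. Now add
$\Div(h)=\sum_i(Z_i-D_i)$.
\end{proof}

\section{Frobenius splitting}

A \emph{Frobenius splitting} of a $k$-algebra is an additive map
$\phi$ from the algebra to itself with $\phi(1)=1$ and
$\phi(f^pg)=f\phi(g)$. Its iterates satisfy $\phi^n(f^{p^n})=f$.

\subsection{The Cartier operator}

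We recall the following from \cite[\S1.3]{BK}. There is a canonical
additive operator $C$ on the $d$-forms of $K$, with
$C(f^p\eta)=fC(\eta)$. If $\eta$ is regular on a smooth open subset of
a variety with function field $K$, then so is $C(\eta)$. If
$K=k(z_1,\dots,z_d)$ and $\frac{dz}{z}=\bigwedge_j\frac{dz_j}{z_j}$,
then for $a\in\mathbb Z^d$
\begin{equation}
\label{cartier}
C\Big(z^a\frac{dz}{z}\Big)=
\begin{cases}
z^{a/p}\,\frac{dz}{z}&\text{if }a\in p\mathbb Z^d,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For a Weil divisor $\Gamma$ we regard $\cO_X(\Gamma)$ as a subsheaf of
the constant sheaf $K$. The next lemma is a form of the standard
relation between splittings and anticanonical divisors.

\begin{lemma}
\label{divisors}
Let $\eta\neq0$ be a $d$-form of $K$ with $C(\eta)\in k^*\eta$, and
let $P=-\Div(\eta)$ on $X$. Then $\phi(f)=C(f\eta)/C(\eta)$ is a
Frobenius splitting of $K$, and for every Weil divisor $\Gamma$
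$$\phi\big(\cO_X(p\Gamma+(p-1)P)\big)\subseteq\cO_X(\Gamma).$$
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, fix a prime divisor with
valuation $v$ and uniformizer $z$, and let $n$ and $m$ be its
multiplicities in $\Gamma$ and $P$. If $v(f)\ge-pn-(p-1)m$, then
$z^{p(n+m)}f\eta$ is regular at the generic point of the divisor.
Applying $C$, we find that $z^{n+m}\phi(f)\eta$ is regular there. This
says $v(\phi(f))\ge-n$.
\end{proof}

\subsection{Extension across a boundary}

The facts on local cohomology used below may be found in
\cite[\S3.5]{BH}.

\begin{lemma}
\label{extension}
Let $S\subseteq S^\circ$ be the coordinate rings of an affine variety
and of a nonempty affine open subset. Let $\phi$ be a Frobenius
splitting of $S^\circ$. Assume that each finitely generated
$S$-submodule $M\subseteq S^\circ$ satisfies $\phi^n(M)\subseteq S$
for some $n$.
\begin{enumerate}
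\item If $S^\circ$ is normal, then so is $S$.
\item If $S^\circ$ is Cohen-Macaulay, then so is $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normalization $M$ of $S$ is a finitely generated $S$-submodule
of $S^\circ$. Choose $n$ as in the hypothesis. For $f\in M$ we have
$f^{p^n}\in M$, so $f=\phi^n(f^{p^n})\in S$.

(2) Suppose not, and let $\fp$ be minimal among the primes for which
$S_\fp$ is not Cohen-Macaulay. For an $S$-module $M$ let $H^i(M)$ be
the local cohomology of $M_\fp$ at the maximal ideal of $S_\fp$. There
is an $i<\dim S_\fp$ with $H^i(S)\ne0$.

The module $H^i(S)$ has finite length. Indeed, write $S_\fp=Q/J$ with
$Q$ regular local. By local duality $H^i(S)$ is the Matlis dual of
$\Ext^j_Q(Q/J,Q)$, where $j=\dim Q-i>\height J$. At a non-maximal
prime containing $J$, the module $Q/J$ is Cohen-Macaulay and so has
projective dimension $\height J$. Hence this Ext module is supported
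at the maximal ideal.

Since $\fp$ lies outside $\Spec S^\circ$, it generates the unit ideal
of the ring $S^\circ_\fp$, and so $H^i(S^\circ)=0$. Local cohomology
commutes with direct limits, and $H^i(S)$ is finitely generated. Thus
there is a finitely generated module $M$, with
$S\subseteq M\subseteq S^\circ$, for which $H^i(S)\to H^i(M)$ is zero.
Choose $n$ with $\phi^n(M)\subseteq S$, and let $F^n_*$ denote
restriction of scalars along $f\mapsto f^{p^n}$. The identity of $S$
is the composite of the $S$-linear maps
$$S\xrightarrow{\ f\mapsto f^{p^n}\ }F^n_*S\hookrightarrow F^n_*M
\xrightarrow{\ \phi^n\ }S.$$
The functor $H^i$ commutes with $F^n_*$, so the middle map induces
zero on $H^i$. Hence $H^i(S)=0$, a contradiction.
\end{proof}

\section{F-splitting of equivariant embeddings}
\label{splitting}

On a finite dimensional $\Gsc$-module expand
$$u^-(x)=\sum_ax^a\,\sff_a,\qquad u(y)=\sum_by^b\,\se_b,$$
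where $a$ and $b$ run over the families of nonnegative integers
indexed by $R^+$. Put $|a|=\sum_\beta a_\beta\beta$. The operator
$\sff_a$ lowers weights by $|a|$, and $\se_b$ raises them by $|b|$.
Let $\lambda=(p-1)\rho$ and $\mathbf m=(p-1,\dots,p-1)$, so that
$|\mathbf m|=2\lambda$.

\subsection{The Steinberg module}

Let ${\rm St}$ be the simple $\Gsc$-module with highest weight
$\lambda$. It has dimension $p^{\#R^+}$ and remains simple over the
Lie algebra of $\Gsc$ (see \cite[II.3.15, II.3.18]{J}).

\begin{lemma}
\label{St}
If $v^+$ is a highest weight vector of ${\rm St}$, then
$\se_{\mathbf m}\sff_{\mathbf m}v^+\ne0$.
\end{lemma}

\begin{proof}
Let $f_\beta$ be the root vector tangent to $u_{-\beta}$. Then
$f_\beta^p$ acts as zero, and
$\sff_a=\prod_\beta f_\beta^{a_\beta}/a_\beta!$ when all $a_\beta<p$.
By the Poincar\'e-Birkhoff-Witt theorem the $p^{\#R^+}$ vectors
$\sff_av^+$ with all $a_\beta<p$ span ${\rm St}$, so they form a
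basis. In particular $\sff_{\mathbf m}v^+$ is a nonzero vector of the
lowest weight $-\lambda$. The same argument for the positive roots
shows that $\se_{\mathbf m}$ does not kill it.
\end{proof}

\subsection{The splitting defined by $\theta$}

\begin{prop}
\label{eigen}
We have $C(\theta)\in k^*\theta$.
\end{prop}

\begin{proof}
As $C(\theta)=h^{-1}C(h^{p-1}\theta_0)$, we must show that
$C(h^{p-1}\theta_0)\in k^*\theta_0$. The function
$(\chi_1\cdots\chi_l)^{p-1}$ is the character of
$$V=\bigotimes_{i=1}^l{\rm H}(\omega_i)^{\otimes(p-1)}.$$
All weights $\nu$ of $V$ satisfy $-\lambda\le\nu\le\lambda$, and
$\lambda$ has multiplicity one. Taking traces on $V$ as in \eqref{hi},
$$h^{p-1}\theta_0=\sum_{a,b,\nu}\tr(\se_b\sff_a\pr_\nu)\,
x^ay^bt^{\nu-\lambda}\,\theta_0 .$$

Consider a term which is not killed by $C$. By \eqref{cartier} all
$a_\beta+1$ and $b_\beta+1$ are divisible by $p$, so
$a_\beta,b_\beta\ge p-1$. As the trace is nonzero, we have $|a|=|b|$,
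and both $\nu$ and $\nu-|a|$ are weights of $V$. Therefore
$$2\lambda\le|a|\le\nu+\lambda\le2\lambda,$$
which forces $\nu=\lambda$ and $a=b=\mathbf m$. By \eqref{cartier}
again,
$$C(h^{p-1}\theta_0)=c^{1/p}\,\theta_0,\qquad
c=\tr(\se_{\mathbf m}\sff_{\mathbf m}\pr_\lambda).$$
This trace may be computed on the composition factors of $V$. Exactly
one of them has $\lambda$ as a weight, and that factor is ${\rm St}$.
So $c\ne0$ by Lemma \ref{St}.
\end{proof}

\begin{example}
In rank one $h=1+xy+t^{-\alpha}$. The only term of $h^{p-1}$ which
contributes is $(xy)^{p-1}$, and $C(\theta)=\theta$.
\end{example}

\begin{prop}
\label{lowering}
The Frobenius splitting $\phi(f)=C(f\theta)/C(\theta)$ of $K$
satisfies
$$\phi\big(\cO_X((n+1)\partial-Z)\big)\subseteq\cO_X(n\partial-Z)$$
for all $n\ge0$ and all $Z\in\{0,Z_1,\dots,Z_l\}$.
\end{prop}

\begin{proof}
By Proposition \ref{eigen} we may apply Lemma \ref{divisors} with
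$\eta=\theta$ and $\Gamma=n\partial-Z$. Proposition \ref{poles} and
Lemma \ref{effective} give $P\ge\partial+Z$, so
\[p\Gamma+(p-1)P\ \ge\ (pn+p-1)\partial-Z\ \ge\ (n+1)\partial-Z.
\qedhere\]
\end{proof}

\section{Geometric properties of $\bar N$}

\begin{thm}
\label{main}
Let $X$ be any equivariant embedding of $G$, and let $\bar N$ be the
closure of $N$ in $X$.
\begin{enumerate}
\item The ideal sheaf of $\bar N$ is $\sum_{i=1}^l\cO_X(-Z_i)$. If $X$
is smooth, then $\bar N$ is a local complete intersection.
\item The variety $\bar N$ is normal and Cohen-Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W=\Spec A$ be an affine open subset of $X$ which meets $\bar N$.
Since $G$ is affine and $X$ is separated, $W\cap G$ is affine. Let
$A^\circ$ be its coordinate ring and $I^\circ\subseteq A^\circ$ the
ideal of $N$. For $n\ge0$ consider the $A$-submodules
$$A_n={\rm H}^0\big(W,\cO_X(n\partial)\big),\qquad
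I_n=\sum_{i=1}^l{\rm H}^0\big(W,\cO_X(n\partial-Z_i)\big)$$
of $K$. As $X$ is normal, $A_0=A$ and $A^\circ$ is the increasing
union of the $A_n$. By Lemma \ref{N}, $I^\circ$ is the increasing
union of the $I_n$. Proposition \ref{lowering} gives
\begin{equation}
\label{contract}
\phi(A_{n+1})\subseteq A_n,\qquad\phi(I_{n+1})\subseteq I_n .
\end{equation}

(1) The ideal of $\bar N$ in $A$ is $A\cap I^\circ$. It contains $I_0$
by Lemma \ref{effective}. Conversely, if $f\in A\cap I_n$, then
$f^{p^n}\in I_n$, and $f=\phi^n(f^{p^n})\in I_0$ by \eqref{contract}.
So $A\cap I^\circ=I_0$. If $X$ is smooth, the $Z_i$ are Cartier
divisors. Then $\bar N$, which has codimension $l$, is locally defined
by $l$ equations.

(2) The coordinate rings of $W\cap\bar N$ and of its open subset
$W\cap N$ are $S=A/I_0$ and $S^\circ=A^\circ/I^\circ$. By
\eqref{contract}, $\phi$ induces a Frobenius splitting of $S^\circ$.
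A finitely generated $S$-submodule of $S^\circ$ lies in the image of
some $A_n$, so $\phi^n$ maps it into $S$. The claim now follows from
Lemma \ref{N} and Lemma \ref{extension}.
\end{proof}

\begin{remark}
The proof also applies to the image in $G$ of the fiber over
$(c_1,\dots,c_l)\in k^l$, provided $c_i=0$ whenever $\omega_i$ is not
a character of $T$. Replace $\chi_i$ by $\chi_i-c_i$, so that $h_i$
acquires the term $-c_it^{-\omega_i}\in K$. Lemma \ref{effective}
still holds, because $\omega_i$ is a nonnegative rational combination
of simple roots. The new terms in Proposition \ref{eigen} come from
modules obtained by omitting tensor factors of $V$. In such a module
the difference of two weights is $<2\lambda$, so $C$ kills these
terms. For $G=\Gsc$ this recovers the main theorem of \cite{T}.
\end{remark}

\end{document}
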